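\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=20mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}\newtheorem{note}{Note}}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\Am}{A^{\max}}

\begin{document}

\begin{center}
{\LARGE\bf Group classification of generalized\\
Benjamin--Bona--Mahony--Burgers equations\\
with time- and space-dependent coefficients\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
The group classification problem is solved for generalized Benjamin--Bona--Mahony--Burgers (BBMB) equations
with arbitrary nonlinear convection, an arbitrary source, and coefficients depending on both time and space.
All admissible contact transformations of this class are shown to be point ones.
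There are 24 inequivalent cases of Lie symmetry extension.
The maximal Lie invariance algebra has dimension at most four, except for one explicit family, for which it is infinite-dimensional.
Damped and forced BBMB equations with quadratic nonlinearity are also classified, and for them the sharp bound is three.
Lie reductions and some exact solutions are given for the equations attaining this bound.
\end{quote}

\section{Introduction}

Long water waves of small amplitude are often modelled by the equation $u_t+u_x+uu_x-u_{txx}=0$,
which goes back to Peregrine~\cite{Per} and to Benjamin, Bona and Mahony~\cite{BBM}.
Adding a viscous term proportional to $u_{xx}$ gives the Benjamin--Bona--Mahony--Burgers (BBMB) equation~\cite{ABS}.
When the medium changes in time, one is led to the class
\begin{equation}\label{old}
u_t+f(t)u_x+g(t)uu_x+k(t)u_{xx}+h(t)u_{txx}=0,\quad gh\ne0.
\end{equation}
Vaneeva, Po\v sta and Sophocleous~\cite{VPS17} obtained its complete group classification for $k\neq0$
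and found that the maximal Lie invariance algebra $\Am$ has dimension at most two.
The case $k=0$ had been settled in~\cite{VPS15}.
Related equations with time-dependent coefficients, and with constant coefficients and a general nonlinearity,
were studied in~\cite{MK} and~\cite{BGR}, respectively.

An uneven bottom makes the coefficients depend on $x$ as well.
For evolution equations of Burgers--Korteweg--de Vries type such dependence was treated in~\cite{OBP},
but we know of no corresponding complete classification for BBMB equations.
Our aim is to give one for the class
\begin{equation}\label{main}
u_{txx}+b(t,x)u_{tx}+c(t,x)u_t+a(t,x)u_{xx}+A(t,x,u)u_x+B(t,x,u)=0,\quad A_u\ne0,
\end{equation}
in which the convection and the source are also arbitrary (Theorem~\ref{T2}).
After division by $h$, the damped and forced BBMB equations
\begin{equation}\label{bbmb}
u_t+f(t,x)u_x+g(t,x)uu_x+k(t,x)u_{xx}+h(t,x)u_{txx}+l(t,x)u=r(t,x),\quad gh\ne0,
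\end{equation}
form a subclass of~\eqref{main}. This subclass already contains all the equations whose Lie symmetries were classified in~\cite{VPS17,VPS15}.
We classify it separately, up to its own equivalence group (Theorem~\ref{T3}).

The classifying equations are now partial differential equations, so we use
the algebraic method for normalized classes~\cite{PKE} instead of integrating them directly.
The idea of applying Lie's theorem on vector fields on the line to both the $t$- and the $x$-projections of $\Am$
is taken from the work of Boyko, Lokaziuk and Popovych~\cite{BLP} on the equations $u_{tx}=f(t,x,u)$.
Our Lemma~\ref{L} is a third-order counterpart of their dimension bound.
Its proof rests on the relative invariant $A-ab-b_t$ of class~\eqref{main}.

\section{Group classification}

All functions are smooth and all statements are local.
We work near a \emph{generic point}, that is, a point of an open dense subset of the domain of the equation in the $(t,x,u)$-space,
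and $\Am$ is the algebra of germs of Lie symmetries at this point.
In particular, whenever a proof branches according to whether a function vanishes,
that function may be taken to be either identically zero or nowhere zero.

We begin with the transformations that link equations of the class.
A class is called normalized if all of them are induced by its equivalence group~\cite{PKE}.

\begin{theorem}\label{T1}
Every contact transformation between two equations from class~\eqref{main} is a prolonged point transformation,
and the class is normalized. Its equivalence group $G^\sim$ consists of the compositions of the transformations
$\tilde t=T(t)$, $\tilde x=X(x)$, $\tilde u=u$ with $T_tX_x\neq0$, for which
\begin{equation}\label{tr1}
\tilde a=\frac a{T_t},\quad \tilde b=\frac{bX_x+X_{xx}}{X_x^2},\quad \tilde c=\frac c{X_x^2},\quad
\tilde A=\frac{AX_x+aX_{xx}}{T_tX_x^2},\quad \tilde B=\frac B{T_tX_x^2},
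\end{equation}
and the substitutions $u=U(t,x,\tilde u)=V(t,x)\tilde u+V^0(t,x)$ with $V\neq0$, for which
\begin{equation}\label{tr2}
\begin{split}
&\tilde a=a+\frac{V_t}V,\quad \tilde b=b+\frac{2V_x}V,\quad \tilde c=c+\frac{bV_x+V_{xx}}V,\quad
\tilde A=A+\frac{2V_{tx}+bV_t+2aV_x}V,\\
&\tilde B=\frac1V\left(B+AU_x+aU_{xx}+cU_t+bU_{tx}+U_{txx}\right).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Let a contact transformation with $\tilde t=T$ and $\tilde x=X$ link two equations of the class.
The contact forms satisfy $\tilde\theta=\Lambda\theta$ with $\Lambda\ne0$.
The total derivatives satisfy $D_{\tilde t}=v^1D_t+v^2D_x$ and $D_{\tilde x}=w^1D_t+w^2D_x$,
where $v^i$ and $w^i$ are of order at most two.
Applying $D_{\tilde t}D_{\tilde x}^2$ to $\tilde\theta=\Lambda\theta$ and comparing the differentials of third derivatives, we get
\[
\tilde u_{\tilde t\tilde x\tilde x}=\Lambda\sum_{i,j,k} v^iw^jw^ku_{ijk}+\text{terms of order at most two},
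\]
where the indices $1$ and $2$ stand for $t$ and $x$.
Over each 2-jet, the two equations define the same hyperplane in the space of third derivatives.
Hence the polynomial $(v^1\zeta_1+v^2\zeta_2)(w^1\zeta_1+w^2\zeta_2)^2$ is a nonzero multiple of $\zeta_1\zeta_2^2$.
Unique factorization gives $v^2=w^1=0$, that is, $D_xT=D_tX=0$.
Splitting with respect to the derivatives of~$u$ yields $T=T(t)$ and $X=X(x)$.
(For point transformations this is known from~\cite{KS}.)
The relation $\tilde\theta=\Lambda\theta$ now shows that $\tilde u$ does not depend on $u_t$ and $u_x$.

When the target equation is written in the old variables, the monomial $u_tu_{xx}$ arises only from $\tilde u_{\tilde t\tilde x\tilde x}$,
with the coefficient $\tilde u_{uu}/(T_tX_x^2)$. Thus $\tilde u$ is affine in $u$.
Conversely, the chain rule shows that every such transformation maps every equation of the class
to an equation of the class, according to~\eqref{tr1} and~\eqref{tr2}.
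\end{proof}

Consequently, contact symmetries of equations~\eqref{main} are point symmetries,
and $G^\sim$-equivalence coincides with contact equivalence. Put
\[
W=A-ab-b_t,\qquad J=b_t-2a_x,\qquad N=W/W_u .
\]
Since $W_u=A_u\ne0$, we have $W\ne0$ at a generic point.
Both $W$ and $J$ are preserved by~\eqref{tr2} and are divided by $T_tX_x$ under~\eqref{tr1}.
Therefore the function $N_u$ and the conditions $N_{uu}\ne0$ and $J\ne0$ are $G^\sim$-invariant.

By Theorem~\ref{T1}, every Lie symmetry has the form
\[
Q=\tau(t)\p_t+\xi(x)\p_x+\eta\p_u,\qquad \eta=\varphi(t,x)u+\psi(t,x).
\]
The required coefficients of its prolongation~\cite{Olv93} are
\begin{gather*}
\eta^t=\eta_t+(\varphi-\tau')u_t,\qquad \eta^{tx}=\eta_{tx}+\varphi_tu_x+\varphi_xu_t+(\varphi-\tau'-\xi')u_{tx},\\
\eta^x=\eta_x+(\varphi-\xi')u_x,\qquad \eta^{xx}=\eta_{xx}+(2\varphi_x-\xi'')u_x+(\varphi-2\xi')u_{xx},\\
\eta^{txx}=\eta_{txx}+\varphi_{xx}u_t+2\varphi_{tx}u_x+(2\varphi_x-\xi'')u_{tx}+\varphi_tu_{xx}+(\varphi-\tau'-2\xi')u_{txx}.
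\end{gather*}
Invariance means that the prolonged field multiplies the left-hand side of~\eqref{main} by $\varphi-\tau'-2\xi'$.
Collecting the coefficients of $u_{xx}$, $u_{tx}$, $u_t$, $u_x$ and $1$, we obtain the determining equations
\begin{gather}
Qa+\tau'a+\varphi_t=0,\label{da}\\
Qb+\xi'b+2\varphi_x-\xi''=0,\label{db}\\
Qc+2\xi'c+\varphi_{xx}+b\varphi_x=0,\label{dc}\\
QW+(\tau'+\xi')W=0,\label{dW}\\
QB+(\tau'+2\xi'-\varphi)B+A\eta_x+a\eta_{xx}+c\eta_t+b\eta_{tx}+\eta_{txx}=0.\label{dB}
\end{gather}
Here~\eqref{dW} comes from $QA+(\tau'+\xi')A+2\varphi_{tx}+b\varphi_t+a(2\varphi_x-\xi'')=0$
after subtracting $b\cdot\eqref{da}$, $a\cdot\eqref{db}$ and the $t$-derivative of~\eqref{db}.
Equation~\eqref{dW} and its $u$-derivative give
\begin{equation}\label{eta}
\eta=-(\tau'+\xi')N-\frac{\tau W_t+\xi W_x}{W_u},\qquad QN=\varphi N .
\end{equation}
In particular, a symmetry is determined by its projection $\tau\p_t+\xi\p_x$.

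We will twice need to simplify equations of the forms
\begin{equation}\label{pre}
\begin{split}
&u_{txx}+b(x)u_{tx}+c(x)u_t+A^0(x)u^n\big(u_x+S(x)u\big)=0,\\
&u_{txx}+b(x)u_{tx}+c(x)u_t+A^0(x)e^u\big(u_x+S(x)\big)=0.
\end{split}
\end{equation}
The substitutions $\tilde u=u\exp\int\! S\,{\rm d}x$ and $\tilde u=u+\int\! S\,{\rm d}x$, respectively, make $S=0$.
A subsequent change of $x$ with $X_x$ equal to the new $A^0$ makes $A^0=1$.
For the second equation these steps preserve the condition $c=0$.
We call an equation \emph{exceptional} if it is $G^\sim$-equivalent to
\begin{equation}\label{exc}
u_{txx}+p(x)u_{tx}+e^uu_x=0
\end{equation}
for some function $p$.

\begin{lemma}\label{L}
Near a generic point, either equation~\eqref{main} is exceptional,
or each of its Lie symmetries is determined by the values of $\tau$, $\xi$, $\tau'$ and $\xi'$ at any one point.
In the latter case $\dim\Am\leqslant4$.
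\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo linear combinations of $\tau$, $\xi$, $\tau'$, $\xi'$
whose coefficients are smooth functions of $(t,x,u)$ that do not depend on $Q$.
It suffices to prove $\tau''\equiv\xi''\equiv0$,
because then $(\tau,\xi,\tau',\xi')$ satisfies a linear homogeneous system of ODEs along any curve.
By~\eqref{eta} and $\eta_{uu}=0$,
\[
\eta\equiv\varphi\equiv0,\qquad \varphi_t\equiv-N_u\tau'',\qquad \varphi_x\equiv-N_u\xi'',\qquad
N_{uu}\tau''\equiv N_{uu}\xi''\equiv0 .
\]
This settles the case $N_{uu}\neq0$.

Let $N_{uu}=0$ and $N_u\ne0$. Then~\eqref{da} gives $\tau''\equiv0$, and~\eqref{db} gives $(1+2N_u)\xi''\equiv0$.
Only $N_u=-\frac12$ remains. In that case $W=W^0(t,x)(u-u^0(t,x))^{-2}$, and we can set $W=u^{-2}$ by~\eqref{tr2} and, if necessary, $t\mapsto-t$.
Then $\eta=\frac12(\tau'+\xi')u$, and equations~\eqref{dc} and~\eqref{dB} become $\xi'''+b\xi''\equiv0$ and $A\xi''+a\xi'''\equiv0$.
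Hence $(A-ab)\xi''\equiv0$. Differentiation with respect to $u$ gives $\xi''\equiv0$.

Finally, let $N_u=0$. In the same way we set $W=e^u$, so that $\eta=-\tau'-\xi'$ and $\varphi=0$.
Equation~\eqref{db} gives $\xi''\equiv0$, and therefore $\xi'''\equiv0$.
The relation $\tau''\equiv0$ follows
from the $t$-derivative of~\eqref{da} if $a\ne0$,
from the second $t$-derivative of~\eqref{db} if $b_t\ne0$,
and from~\eqref{dB} if $c\ne0$.
Suppose that $a=b_t=c=0$. Then $A=e^u$, and with $B=e^uS(t,x,u)$ equation~\eqref{dB} reads
\[
\tau S_t+\xi S_x-(\tau'+\xi')S_u+\xi'S=\xi''.
\]
Its first $t$-derivative gives $\tau''\equiv0$ if $S_u\ne0$.
Its second $t$-derivative does so if $S_u=0$ and $S_t\ne0$.
Otherwise $S=S(x)$. The equation is then of the second form in~\eqref{pre} with $c=0$, so it is exceptional.
\end{proof}

\begin{table}[t]
\centering\small
\caption{The group classification of class~\eqref{main}. Each equation is written as $u_{txx}+\Theta=0$.}\label{Tab1}
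\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{rlll}
\hline
no.&$\Theta$&Basis of $\Am$&Conditions\\
\hline
0&arbitrary&none&\\
1&no explicit dependence on $t$&$\p_t$&\\
2&no explicit dependence on $x$&$\p_x$&\\
3&$t$ and $x$ enter only through $z$&$\p_t+\p_x$&\\
\hline
4&$\beta u_{tx}+\gamma u_t+\alpha u_{xx}+Fu_x+G$&$\p_t,\ \p_x$&\\
5&$\beta u_{tx}+\gamma u_t+e^x(\alpha u_{xx}+Fu_x+G)$&$\p_t,\ t\p_t-\p_x$&\\
6&$\alpha u_{xx}+e^t(\beta u_{tx}+Fu_x)+e^{2t}(\gamma u_t+G)$&$\p_x,\ x\p_x-\p_t$&\\
7&$(\beta u_{tx}+\alpha u_{xx})/z+(\gamma u_t+Fu_x)/z^2+G/z^3$&$\p_t+\p_x,\ t\p_t+x\p_x$&\\
8&$p(x)u_{tx}+q(x)u_t+u^nu_x$&$\p_t,\ t\p_t-Z$&$(*)$\\
9&$p(x)u_{tx}+q(x)u_t+e^uu_x$&$\p_t,\ t\p_t-\p_u$&$(*)$, $q\ne0$\\
10&$u^nu_x+p(t)u^{2n+1}$&$\p_x,\ x\p_x-Z$&$p''\ne0$\\
11&$\pm u_{xx}+e^uu_x+p(t)e^{2u}$&$\p_x,\ x\p_x-\p_u$&$p'\ne0$\\
\hline
12&$Fu_x$&$\p_t,\ \p_x,\ t\p_t-x\p_x$&$(F/F')''\ne0$\\
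13&$2u_{tx}/z+Fu_x/z^2$&$t^j\p_t+x^j\p_x$, \ $j=0,1,2$&\\
14&$\beta u_{tx}+\gamma u_t+u^n(u_x+\delta u)$&$\p_t,\ \p_x,\ t\p_t-Z$&$(**)$\\
15&$\beta u_{tx}+\gamma u_t+e^u(u_x+\delta)$&$\p_t,\ \p_x,\ t\p_t-\p_u$&$\gamma\ne0$\\
16&$\alpha u_{xx}+u^nu_x+\delta u^{2n+1}$&$\p_t,\ \p_x,\ x\p_x-Z$&$\delta\ne0$\\
17&$\alpha u_{xx}+e^uu_x+\delta e^{2u}$&$\p_t,\ \p_x,\ x\p_x-\p_u$&$(\alpha,\delta)\ne(0,0)$\\
18&$u^nu_x+\delta u^{(1+\mu)n+1}$&$\p_t,\ \p_x,\ (1-\mu)t\p_t+\mu x\p_x-Z$&$\delta\ne0$, $\mu\ne0,1$\\
19&$e^uu_x+\delta e^{(1+\mu)u}$&$\p_t,\ \p_x,\ (1-\mu)t\p_t+\mu x\p_x-\p_u$&$\delta\ne0$, $\mu\ne0,1$\\
\hline
20&$u^nu_x$&$\p_t,\ \p_x,\ t\p_t-Z,\ x\p_x-Z$&\\
\hline
21&$p(x)u_{tx}+e^uu_x$&$Y(\tau)$&$(*)$ with $q=0$\\
22&$u_{tx}+e^uu_x$&$Y(\tau),\ \p_x$&\\
23&$\beta u_{tx}/x+e^uu_x$&$Y(\tau),\ x\p_x-\p_u$&$\beta\ne0$\\
24&$e^uu_x$&$Y(\tau),\ \p_x,\ x\p_x-\p_u$&\\
\hline
\end{tabular}

\medskip
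\parbox{160mm}{Here $z=x-t$, $F=F(u)$ with $F'\ne0$, and $G=G(u)$.
The parameters $\alpha$, $\beta$, $\gamma$, $\delta$, $\mu$ and $n\ne0$ are constants, and $u>0$ wherever $u^n$ occurs.
Further, $Z=n^{-1}u\p_u$ and $Y(\tau)=\tau\p_t-\tau'\p_u$, where $\tau$ runs through all smooth functions of $t$.\\
$(*)$ The pair $(p,q)$ is neither constant nor of the form $\big(\beta/(x-x_0),\,\gamma/(x-x_0)^2\big)$.\\
$(**)$ $(\beta,\gamma)\ne\big((n+2)\delta,\,(n+1)\delta^2\big)$.}
\end{table}

We can now state the main result.

\begin{theorem}\label{T2}
Near a generic point, any equation from class~\eqref{main}, together with its algebra $\Am$,
is $G^\sim$-equivalent to an equation and an algebra from exactly one case of Table~\ref{Tab1}. All the cases occur.
In Cases 8--24 the listed algebra is maximal for all values of the parameters that satisfy the stated conditions.
In particular, $\dim\Am\in\{0,1,2,3,4,\infty\}$, and $\dim\Am=\infty$ precisely for the exceptional equations.
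\end{theorem}

As usual, in Cases 0--7 special values of the arbitrary elements give equations that belong to later cases.

\begin{proof}
In Steps 1 and 2 the equation is not exceptional.

\emph{Step 1. Projections.}
By Lemma~\ref{L}, symmetries whose germs are linearly independent at one point remain so at nearby points.
Thus $\dim\Am$ is a bounded lower semicontinuous function of the point, and it is locally constant on an open dense set.
We may therefore treat $\Am$ as a fixed algebra of vector fields and choose the point to be generic for this algebra as well.

Let $\g\cong\Am$, $\g^t$ and $\g^x$ be the projections of $\Am$ to the $(t,x)$-plane, the $t$-line and the $x$-line.
Lie's theorem \cite[Theorem~2.70]{Olv95} states that, near a generic point and in a suitable coordinate,
a finite-dimensional algebra of vector fields on the line is one of
$\{0\}$, $\langle\p_t\rangle$, $\langle\p_t,t\p_t\rangle$ and $\langle\p_t,t\p_t,t^2\p_t\rangle$.
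We bring both $\g^t$ and $\g^x$ to this form.
The intersections $\mathfrak k^t=\g\cap\g^t$ and $\mathfrak k^x=\g\cap\g^x$ are ideals of $\g^t$ and $\g^x$.
The algebra $\g$ is the preimage in $\g^t\oplus\g^x$ of the graph of an isomorphism
$\g^t/\mathfrak k^t\to\g^x/\mathfrak k^x$ (Goursat's lemma).
By Lemma~\ref{L}, both ideals have dimension at most two.

Suppose that one of $\g^t$ and $\g^x$ is the simple algebra ${\rm sl}(2,\mathbb R)$.
Then its ideal is zero, so $\g$ is the graph of an automorphism of ${\rm sl}(2,\mathbb R)$.
Every such automorphism is induced by a fractional linear change of~$x$. Hence we can assume that
\begin{equation}\label{P0}
\g=\langle\p_t+\p_x,\ t\p_t+x\p_x,\ t^2\p_t+x^2\p_x\rangle .
\end{equation}
Otherwise the common quotient has dimension $0$, $1$ or $2$.
The only one-dimensional ideal of $\langle\p_x,x\p_x\rangle$ is $\langle\p_x\rangle$,
and all automorphisms of this algebra are induced by affine changes of~$x$.
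Up to affine changes of $t$ and $x$, a nonzero $\g$ is therefore one of
\begin{gather}
\begin{split}
&\langle\p_t\rangle,\quad\langle\p_x\rangle,\quad\langle\p_t+\p_x\rangle,\quad\langle\p_t,\p_x\rangle,\\
&\langle\p_t,t\p_t-\p_x\rangle,\quad\langle\p_x,x\p_x-\p_t\rangle,\quad\langle\p_t+\p_x,t\p_t+x\p_x\rangle,
\end{split}\label{P1}\\
\langle\p_t,t\p_t\rangle,\quad\langle\p_x,x\p_x\rangle,\label{P2}\\
\langle\p_t,\p_x,\lambda t\p_t+\mu x\p_x\rangle\ \text{ with }(\lambda,\mu)\ne(0,0),\quad
\langle\p_t,\p_x,t\p_t,x\p_x\rangle.\label{P3}
\end{gather}

\emph{Step 2. Equations.}
Suppose that a subalgebra of $\Am$ has a basis whose projections are pointwise linearly independent.
Then we can achieve $\eta=0$ on this subalgebra.
Indeed, take a transversal $\Sigma$ (a curve or a point) to its orbits in the $(t,x)$-plane,
and let $\tilde u$ be its invariant that equals $u$ over $\Sigma$.
The flows of symmetries are affine in $u$. Hence so is $\tilde u$, and the passage to $\tilde u$ is of the form~\eqref{tr2}.

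For the algebras~\eqref{P1} this gives $\eta=0$ on all of $\Am$.
Equations~\eqref{da}--\eqref{dB} then say that $Q$ multiplies $a$, $b$, $c$, $A$, $B$ by
$-\tau'$, $-\xi'$, $-2\xi'$, $-\tau'-\xi'$, $-\tau'-2\xi'$, respectively. This gives Cases 1--7.

Let $\g=\langle\p_t,t\p_t\rangle$. We can assume that $\p_t\in\Am$, so the arbitrary elements do not depend on~$t$.
By~\eqref{eta}, the second basis field has $\eta=-N(x,u)\neq0$.
Equations~\eqref{da} and~\eqref{db} give $a=0$ and $\varphi={\rm const}$.
An $x$-dependent affine change of $u$ makes $\eta=-u/n$ with $u>0$ if $\varphi\ne0$, and $\eta=-1$ if $\varphi=0$.
Integrating~\eqref{dW} and~\eqref{dB} with respect to $u$, we get the equations~\eqref{pre}, and hence Cases 8 and~9.

Let $\g=\langle\p_x,x\p_x\rangle$. In the same way, the arbitrary elements do not depend on~$x$,
equations~\eqref{da}--\eqref{dc} give $b=c=0$ and $\varphi={\rm const}$, and we can set $\eta=-u/n$ or $\eta=-1$. Then
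\[
(A,B)=\big(A^0(t)u^n,\ p(t)u^{2n+1}\big)\quad\text{or}\quad (A,B)=\big(A^0(t)e^u,\ p(t)e^{2u}\big).
\]
In the first case we make $a=0$ using $V(t)$ and then $A^0=1$ using $T$, which gives Case~10.
In the second case, if $a\neq0$, we make $a=\pm1$ and $A^0>0$ using $T$ and then $A^0=1$ using $V^0(t)$, which gives Case~11.
The value $a=0$ is impossible here: after setting $A^0=1$, the equation would also admit $Y(\tau)$ for any solution of $\tau p'=\tau'p$.

Let $\g=\langle\p_t,\p_x,\lambda t\p_t+\mu x\p_x\rangle$.
We can assume that $\p_t,\p_x\in\Am$, so the equation has the form of Case~4.
The third field has $\eta=-(\lambda+\mu)N(u)$, and~\eqref{da}--\eqref{dc} give $\lambda a=\mu b=\mu c=0$.
In particular, $W=A$.
If $\lambda+\mu=0$, then $\eta=0$ and~\eqref{dB} gives $B=0$, which is Case~12.
Otherwise we normalize $\lambda=1-\mu$. The function $N=-\eta$ is affine,
so an affine change of $u$ and a scaling of $t$ give $A=u^n$ or $A=e^u$.
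By~\eqref{dB}, $B=\delta u^{(1+\mu)n+1}$ or $B=\delta e^{(1+\mu)u}$, respectively.
The alternatives $\mu=0$, $\mu=1$ and $\mu\ne0,1$ give Cases 14--19.
For the four-dimensional algebra in~\eqref{P3} these conclusions hold with both $\mu=0$ and $\mu=1$.
Thus $a=b=c=B=0$. Since the equation is not exceptional, we get Case~20.

Let $\g$ be the algebra~\eqref{P0}. Its first two fields bring the equation to the form of Case~7, where $z^2W$ depends only on $u$.
The third field satisfies $Qz=(t+x)z$, so~\eqref{dW} gives $\eta=0$.
Equations~\eqref{da}, \eqref{db}, \eqref{dc} and~\eqref{dB} reduce to $\alpha=0$, $\beta=2$, $\gamma=0$ and $G=0$. This is Case~13.

\emph{Step 3. Maximality and exceptional equations.}
For the equations of Cases 8--11 and 14--24 we have $W=u^n$ or $W=e^u$.
Accordingly, every symmetry has $\eta=-(\tau'+\xi')u/n$ or $\eta=-\tau'-\xi'$.
We substitute this into~\eqref{da}--\eqref{dB} and split with respect to $u$. The resulting systems are
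\[
\begin{array}{ll}
\text{Cases 8, 20:}&\tau''=\xi''=(\xi p)'=\xi q'+2\xi'q=0;\\
\text{Cases 9, 21--24:}&q\tau''=\xi''=(\xi p)'=\xi q'+2\xi'q=0;\\
\text{Case 10:}&\tau''=\xi''=\tau p'-\tau'p=0;\\
\text{Case 11:}&\tau'=\xi''=\tau p'=0;\\
\text{Case 14:}&\tau''=\xi''-n\delta\xi'=(\beta-(n+2)\delta)\xi'=(2\gamma-\beta\delta-n\delta^2)\xi'=0;\\
\text{Case 15:}&\gamma\tau''=\gamma\xi'=\xi''-\beta\xi'=\xi''-\delta\xi'=0;\\
\text{Case 16:}&\tau''-n\alpha\tau'=\delta\tau'=\xi''=0;\\
\text{Case 17:}&\alpha\tau'=\delta\tau'=\xi''=0;\\
\text{Cases 18, 19 }(\delta\ne0)\text{:}&\xi''=\mu\tau'-(1-\mu)\xi'=0.
\end{array}
\]
In the first two lines $p$ and $q$ are the coefficients of $u_{tx}$ and $u_t$, and condition $(*)$ says exactly that these lines force $\xi=0$.
Each system yields the listed algebra under the conditions of Table~\ref{Tab1} and a larger algebra if they fail.
Cases 18 and 19 with $\delta=0$ become Cases 20 and~24.

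The second line with $q=0$ covers all equations~\eqref{exc}. It leaves $\tau$ arbitrary.
It allows $\xi\ne0$ only if $p$ is constant or $p=\beta/(x-x_0)$.
A shift of $x$ and a scaling $(t,x)\mapsto(t/C,Cx)$ then lead to Cases 22--24.

In Case~12 the stated condition means $N_{uu}\ne0$. It excludes equivalence to Cases 20--24, which are the only cases of dimension greater than three.
If $N_{uu}=0$, the equation reduces to Case 20 or~24.
In Case~13 we have $J=2/z^2\ne0$, so the equation is not exceptional, and no algebra of Step~1 properly contains ${\rm sl}(2,\mathbb R)$.

In Cases 4--7 the function $N$ depends only on $u$. Choose $F$ with $N_{uu}\ne0$, and $G\ne0$.
The $u$-derivative of $QN=\varphi N$ gives $\eta=0$.
If $\tau=\xi=0$ at a point, then~\eqref{dW} and~\eqref{dB} give $\tau'+\xi'=\tau'+2\xi'=0$ there, and $Q=0$ by Lemma~\ref{L}.
Thus $\dim\Am=2$.

For Cases 1, 2 and 3 put $\omega=x$, $\omega=t$ and $\omega=z$, respectively.
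Take $a=b=c=B=0$ and $A=A(\omega,u)$ with $A/A_u=u^2+\omega$.
Then $QN=\varphi N$ gives $\eta=0$ and $Q\omega=0$, and~\eqref{dW} gives $\tau'+\xi'=0$. Thus $\dim\Am=1$.
The first of these examples with $c=t$ in place of $c=0$ has $\Am=\{0\}$.

\emph{Step 4. Inequivalence.}
The algebras~\eqref{P0}--\eqref{P3} are distinguished by the invariant triple $(\dim\g^t,\dim\g^x,\dim\g)$
and, within the family in~\eqref{P3}, by $\lambda:\mu$.
This ratio is invariant because it equals $\tau':\xi'$ for a nonzero element of $\g$ that vanishes at the point.
Power and exponential cases with the same $\g$ are distinguished by the invariant $N_u$, which equals $1/n$ or~$0$.
In Cases 21--24 we have $\dim\g^x=0,1,1,2$.
A transformation between two equations~\eqref{exc} preserves $W=e^u$, so $\tilde u=u-\ln(T_tX_x)$.
Then $\tilde B=0$ forces $X_{xx}=0$, and this separates Cases 22 and~23.
\end{proof}

\begin{note}
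Infinite-dimensional algebras occur even among equations with the classical linear part.
For example, by~\eqref{da}--\eqref{dB} the equation $u_t-u_{txx}+\exp(2x+e^xu)(u_x+u)=0$
admits $\tau\p_t-\tau'e^{-x}\p_u$ for every $\tau(t)$.
\end{note}

We turn to the BBMB equations~\eqref{bbmb}.
The group $G^\sim$ does not preserve their form, so for applications it is useful to have a list that stays within this subclass.
To treat translations and dilations of $x$ together, we let
\[
(s,y)=(1,x)\quad\text{or}\quad (s,y)=(x,\ln x),\qquad\text{so that}\quad \p_y=s\p_x .
\]

\begin{theorem}\label{T3}
Class~\eqref{bbmb} is normalized. Its equivalence group $G^\sim_1$ is formed by the transformations
$\tilde t=T(t)$, $\tilde x=\delta_1x+\delta_2$, $u=V(t)\tilde u+V^0(t,x)$ with $\delta_1T_tV\neq0$, for which
\begin{gather*}
\tilde f=\frac{\delta_1}{T_t}(f+gV^0),\quad \tilde g=\frac{\delta_1V}{T_t}g,\quad \tilde h=\delta_1^2h,\quad
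\tilde k=\frac{\delta_1^2}{T_t}\Big(k+\frac{V_t}Vh\Big),\quad \tilde l=\frac1{T_t}\Big(l+\frac{V_t}V+gV^0_x\Big),\\
\tilde r=\frac1{T_tV}\Big(r-V^0_t-(f+gV^0)V^0_x-kV^0_{xx}-hV^0_{txx}-lV^0\Big).
\end{gather*}
Near a generic point, any equation~\eqref{bbmb} with $\Am\ne\{0\}$, together with this algebra,
is $G^\sim_1$-equivalent to an equation and an algebra from exactly one case of Table~\ref{Tab2}.
In particular, $\dim\Am\leqslant3$.
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
\caption{The group classification of class~\eqref{bbmb} up to $G^\sim_1$-equivalence, with $f=0$.}\label{Tab2}
\smallskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccccl}
\hline
no.&$g$&$h$&$k$&$l$&$r$&Basis of $\Am$\\
\hline
1&$sG(\omega)$&$s^2H(\omega)$&$s^2K(\omega)$&$L(\omega)$&$R(\omega)$&$\p_t+\sigma\p_y$\\
2&$se^{-\varphi y}$&$s^2H(t)$&$s^2(K(t)-\varphi'H(t)y)$&$-\varphi'y$&$R(t)e^{\varphi y}$&$\p_y+\varphi(t)u\p_u$\\
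3&$se^{-(\rho+\nu)y}$&$\gamma s^2$&$\alpha s^2e^{-\rho y}$&$\beta e^{-\rho y}$&$\delta e^{(\nu-\rho)y}$&$\p_t,\ \rho t\p_t+\p_y+\nu u\p_u$\\
4&$G(x)$&$H(x)$&$0$&$0$&$0$&$\p_t,\ t\p_t-u\p_u$\\
5&$e^{t-\nu\zeta}$&$\gamma e^{2t}$&$e^{2t}(\alpha+\gamma\nu\zeta)$&$\beta+\nu\zeta$&$\delta e^{\nu\zeta}$&$\p_t+x\p_x,\ \p_x+\nu e^{-t}u\p_u$\\
6&$z^{-\nu}$&$\gamma z^2$&$\alpha z$&$\beta/z$&$\delta z^{\nu-1}$&$\p_t+\p_x,\ t\p_t+x\p_x+\nu u\p_u$\\
7&$se^{-\nu y}$&$\gamma s^2$&$0$&$0$&$0$&$\p_t,\ t\p_t-u\p_u,\ \p_y+\nu u\p_u$\\
\hline
\end{tabular}

\medskip
\parbox{160mm}{Here $\sigma\in\{0,1\}$, $\omega=y-\sigma t$, $\zeta=xe^{-t}$ and $z=x-t>0$.
The functions $G\neq0$, $H\neq0$, $K$, $L$, $R$ and $\varphi=\varphi(t)$ are arbitrary,
and so are the constants $\alpha$, $\beta$, $\gamma\ne0$, $\delta$, $\nu$ and $\rho$.}
\end{table}

\begin{proof}
For equations~\eqref{bbmb} we have $b=0$, $c=1/h$, $a=k/h$, $A=W=(gu+f)/h$ and $B=(lu-r)/h$.
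In~\eqref{tr2} the coefficient of $\tilde u^2$ in $\tilde B$ is $gV_x/h$, so a transformation within the subclass has $V_x=0$.
Then $\tilde b=0$ forces $X_{xx}=0$.
Substitution gives the stated formulas, and Theorem~\ref{T1} implies the first assertion.

As in~\cite{VPS17,VPS15}, we remove $f$ by the map $\tilde u=u+f/g$, which here belongs to the equivalence group.
For $f=0$ the symmetries have $\xi''=0$ and, by~\eqref{dW}, $\eta=\varphi(t)u$. The determining equations become
\begin{equation}\label{cl}
\begin{split}
&Qh=2\xi'h,\qquad Qg+(\tau'-\xi'+\varphi)g=0,\qquad Qk+(\tau'-2\xi')k+\varphi'h=0,\\
&Ql+\tau'l+\varphi'=0,\qquad Qr+(\tau'-\varphi)r=0.
\end{split}
\end{equation}
Since $N_u=1$, the equation is not exceptional.
Step~1 of the previous proof applies, except that now $\g^x\subseteq\langle\p_x,x\p_x\rangle$ and only affine changes of $x$ are allowed.
A one-dimensional $\g^x$ therefore reduces to $\langle\p_y\rangle$.
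By the first equation in~\eqref{cl}, no element of $\g$ has $\tau=\xi=0$ and $\xi'\neq0$ at a point.
This excludes $\langle\p_x,x\p_x\rangle$ and all algebras with $\dim\g^x=2$ and $\dim\g\geqslant3$.
After an affine change of $t$, the remaining nonzero algebras are
\begin{gather*}
\langle\p_t+\sigma\p_y\rangle,\quad\langle\p_y\rangle,\quad\langle\p_t,\rho t\p_t+\p_y\rangle,\quad\langle\p_t,t\p_t\rangle,\\
\langle\p_t+x\p_x,\p_x\rangle,\quad\langle\p_t+\p_x,t\p_t+x\p_x\rangle,\quad\langle\p_t,t\p_t,\p_y\rangle .
\end{gather*}
They are distinguished by the triple used in Step~4.

In every case but the second, we use $V(t)$ to set $\varphi=0$ in the first basis field, which has $\tau=1$.
A symmetry is determined by its projection, so the commutators with this field fix $\varphi$ in the other basis fields.
We get $\varphi'=-\varphi$ in the fifth case and $\varphi'=0$ in the others.
For the field projecting to $t\p_t$, the equation for $g$ gives $\varphi=-1$.
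Integration of~\eqref{cl} now yields the rows of Table~\ref{Tab2}.
A constant factor in $g$ is removed by scaling $u$, and the sign of $z$ is fixed by $(t,x)\mapsto(-t,-x)$.
In the second case the integration gives $l=L(t)-\varphi'y$ and $g=G(t)se^{-\varphi y}$.
We set $L=0$ using $V$, and then $G=1$ using~$T$.
\end{proof}

The most symmetric BBMB equations can be recognized without any preliminary transformation.

\begin{corollary}\label{C}
An equation~\eqref{bbmb} has $\dim\Am=3$ if and only if the following conditions hold:
\begin{enumerate}\itemsep=0pt
\item[{\rm(i)}] the function $u=-f/g$ is a solution;
\item[{\rm(ii)}] $k/h=l-g(f/g)_x$, and this function depends only on $t$;
\item[{\rm(iii)}] $(h,g)=\big(\gamma,\,G(t)e^{\nu x}\big)$ or $(h,g)=\big(\gamma(x-x_0)^2,\,G(t)|x-x_0|^\nu\big)$
for some function $G$ and constants $\gamma$, $\nu$, $x_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
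The map $\tilde u=u+f/g$ preserves $g$, $h$ and $k$, and replaces $l$ by $l-g(f/g)_x$.
It gives $\tilde r=0$ exactly when (i) holds. We may thus assume that $f=0$.
The transformations from $G^\sim_1$ that preserve $f=0$ are those with $V^0=0$, and they map Case~7 to equations satisfying (i)--(iii).
Conversely, under (i)--(iii) the choice $V_t=-lV$, $T_t=GV$ and an affine change of $x$ lead to Case~7, up to a constant factor in~$g$.
\end{proof}

It follows that the algebras in Cases 5--7 of Table~\ref{Tab2} are always maximal.
The algebra in Case~3 is maximal unless $\delta=\rho\beta=\alpha-\beta\gamma=0$, and that in Case~4 is maximal unless (iii) holds.

\begin{note}\label{N2}
The class $u_t+uu_x+K(t)u_{xx}+H(t)u_{txx}=R(t)$, to which~\eqref{old} is mapped in~\cite{VPS17},
is Case~2 of Table~\ref{Tab2} with $s=1$ and $\varphi=0$.
The extensions found there fall into Case~5 with $\nu=0$ and Case~3 with $s=1$, $\rho=\nu=0$.
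For equations~\eqref{old} condition (ii) reads $k=0$, which explains the bound $\dim\Am\leqslant2$ of~\cite{VPS17}.
That bound fails once $f$ is allowed to be linear in $x$. Indeed,
\begin{equation}\label{ex}
u_t+\frac xt\,u_x+\frac1t\,uu_x+\frac1t\,u_{xx}-u_{txx}=0
\end{equation}
satisfies (i)--(iii) and has $\Am=\langle\p_x-\p_u,\ t\p_t,\ \p_t+t^{-1}(u+x)\p_u\rangle$.
It is the image of $u_t+uu_x-u_{txx}=0$ under $\tilde u=tu-x$.
\end{note}

\section{Reductions and exact solutions}

We carry out the Lie reductions for Case~7 of Table~\ref{Tab2}.
The results transfer to all equations of Corollary~\ref{C} by the transformations given in its proof.
Put $\kappa=s_x\in\{0,1\}$, so that $s^2\p_x^2=\p_y^2-\kappa\p_y$.
The substitution $u=e^{\nu y}v(t,y)$ gives the constant-coefficient equation
\begin{equation}\label{v}
P(\p_y)v_t+v(v_y+\nu v)=0,\qquad P(\p)=1+\gamma(\p+\nu)(\p+\nu-\kappa).
\end{equation}
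The basis of $\Am$ becomes $X_1=\p_t$, $X_2=t\p_t-v\p_v$, $X_3=\p_y$, and the only nonzero commutator is $[X_1,X_2]=X_1$.
Inner automorphisms remove the $X_1$-component of an element with a nonzero $X_2$-component, and otherwise they multiply it by a positive number.
Hence the following three families form an optimal system of one-dimensional subalgebras.
Each is listed with its Ansatz and the reduced ODE:
\begin{gather*}
\langle X_3\rangle\colon\quad v=\chi(t),\qquad P(0)\chi'+\nu\chi^2=0;\\
\langle X_1+\sigma X_3\rangle,\ \sigma=0,\pm1\colon\quad v=\chi(\omega),\quad \omega=y-\sigma t,\qquad
\sigma P(\p_\omega)\chi'=\chi(\chi'+\nu\chi);\\
\langle X_2+\alpha X_3\rangle\colon\quad v=\chi(\omega)/t,\quad \omega=y-\alpha\ln|t|,\qquad
P(\p_\omega)(\chi+\alpha\chi')=\chi(\chi'+\nu\chi).
\end{gather*}

For $\nu\ne0$ the first reduction gives the solution $u=\big(1+\gamma\nu(\nu-\kappa)\big)e^{\nu y}/(\nu t)$.

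For $s=1$, $\nu=1$ and $\gamma=-1$ equation~\eqref{v} factors as $(\p_x+2)\big(v_{tx}-\frac12v^2\big)=0$.
The second reduced ODE therefore holds whenever $2\sigma\chi''+\chi^2=0$.
Thus the equation $u_t+e^{-x}uu_x-u_{txx}=0$ has the solutions
\[
u=-12\sigma e^x\wp(x-\sigma t;0,g_3),
\]
where $\wp$ is the Weierstrass function with invariants $0$ and $g_3$, and the constants $\sigma$ and $g_3$ are arbitrary.

For $s=1$, $\nu=0$ and $\gamma=-1$ the second reduction gives the known solitary waves
$u=3\sigma\operatorname{sech}^2\frac12(x-\sigma t)$ of the equal width equation~\cite{MMC}.
By Note~\ref{N2}, the BBMB equation~\eqref{ex} has the solutions
\[
u=3\sigma t\operatorname{sech}^2\frac{x-\sigma t}2-x,\qquad \sigma\in\mathbb R .
\]

\section{Conclusion and discussion}

The classification of~\cite{VPS17} concerns four arbitrary functions of $t$.
We have extended it to class~\eqref{main}, which involves three arbitrary functions of $(t,x)$ and two of $(t,x,u)$,
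and from point to contact equivalence.
The wider class shows several features that are absent for~\eqref{old}.
It contains a family with arbitrary nonlinearity that is invariant under ${\rm sl}(2,\mathbb R)$,
a one-parameter family with four-dimensional algebras,
and the family~\eqref{exc}, whose symmetries involve an arbitrary function of time.
For the last family, each solution $u(t,x)$ generates the solutions $u(T(t),x)+\ln T_t$ for all $T$ with $T_t>0$.
For the BBMB equations~\eqref{bbmb} the largest possible dimension is three,
and Corollary~\ref{C} describes all equations that attain it.

The equivalence group can still act on the parameters within a single case of the tables, and we have not removed all of this freedom.
Also, the transformation of Note~\ref{N2} links two equations with $l=r=0$ but does not preserve these constraints in general.
The undamped and unforced subclass of~\eqref{bbmb} is therefore not normalized in the usual sense.
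Its equations are covered by Theorem~\ref{T3}, but the finer list up to its own equivalence group is not given here.
Another natural problem is to classify the conservation laws of class~\eqref{main}.

\end{document}
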